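# Radiative decay of negative mass solitons in spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a negative mass bright soliton loses atoms in a repulsive, quasi one-dimensional spin-orbit coupled (SOC) Bose-Einstein condensate (BEC). The usual reduction to a scalar nonlinear Schrödinger (NLS) equation predicts no loss. For the full two-component Gross-Pitaevskii evolution, we prove that a soliton of amplitude $\epsilon$ emits atoms at the rate $(\gamma+o(1))e^{-\pi q_*/\epsilon}$ during an exponentially long time. The momentum $q_*$ is explicit, and $\gamma$ is fixed by a Volterra equation. We show that $\gamma>0$ for all carrier momenta outside a countable set, and that the emission pushes the soliton towards the centre of the negative mass region. For every carrier in that region, we also prove that perturbations remain small far beyond the NLS time scale.

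## 1. Introduction

Raman dressing provides a BEC with a synthetic spin-orbit coupling [2]. When the dressing is weak enough, part of the lowest band is concave and the effective mass is negative. The resulting hydrodynamics has been observed and analysed [3].

Achilleos, Frantzeskakis, Kevrekidis, Schmelcher and Stockhofe [1] predicted that this part of the band carries bright solitons in a repulsive gas. They obtained them from a formal NLS reduction and found them robust in simulations up to $t=400$. Later asymptotic and numerical studies treated spin-1 condensates [4].

These solitons do not lie in a spectral gap. They are embedded in the continuum [5], four-wave mixing [6] is phase matched, and the energy is indefinite near them. They may therefore radiate, at a rate invisible to every order of the multiscale expansion.

Formal rates of this kind are known for breathers [7] and for optical solitons, where the accompanying recoil is also familiar [8]. Rigorous results for related equations concern the exponentially small splitting of separatrices [9], specially prepared pulses with small tails [10], and NLS approximations for times $O(\epsilon^{-2})$ [11]. Golden rule theorems such as [12] concern rates algebraic in the amplitude. To our knowledge, the published results give neither a loss rate nor long-time stability for the solitons of [1].

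The aim of this work is to prove both, including the exact prefactor of the rate. We construct the soliton up to the resonant momentum, making rigorous a Fourier-space matching of the type introduced by Akylas and Yang [13]. We then control its evolution by combining Kato's smoothing method [14] with Weinstein's energy method [15].

## 2. The model and its analysis

### 2.1 Spectrum and resonances

We use the homogeneous repulsive model of [1]:

$$
i\psi_t=H(-i\partial_x)\psi+G(\psi),\qquad H(k)=\tfrac12k^2+(k_Lk+\delta)\sigma_z+\Omega\sigma_x. \tag{1}
$$

Here $k_L,\Omega>0$ and $G(\psi)=G(\psi,\psi,\bar\psi)$, where

$$G(a,b,c)_1=a_1b_1c_1+\tfrac\beta2(a_1b_2+a_2b_1)c_2,\qquad \beta\ge0,$$

and the second component follows by exchanging the indices. Solutions in $H^1$ are global and conserve atom number and momentum.

Fix a carrier $k$, and put $\Delta=k_Lk+\delta$ and $R=\sqrt{\Delta^2+\Omega^2}$. The lower band is $\omega(k)=k^2/2-R$. We assume throughout that the mass is negative:

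$$\alpha:=-\omega''(k)=k_L^2\Omega^2/R^3-1>0 .$$

Let $v=\omega'(k)$ and $h(p)=H(k+p)-\omega(k)-vp$. The substitution

$$\psi=\epsilon e^{i(kx-\omega t)}u(X,T),\qquad X=\epsilon(x-vt),\quad T=\epsilon^2t,$$

gives exactly

$$iu_T=\epsilon^{-2}h(\epsilon D)u+G(u),\qquad D=-i\partial_X. \tag{2}$$

The eigenvalues of $h$ are

$$\lambda_\pm(p)=\tfrac12p^2+k_L\Delta p/R+R\pm\varrho(p),\qquad \varrho(p)=\sqrt{(\Delta+k_Lp)^2+\Omega^2},$$

with projectors $\Pi_\pm(p)$. Let $e(p)$ be the real unit lower eigenvector with positive first component. Set $e=e(0)$, $g=e\cdot G(e)$ and $A=\sqrt{\alpha/g}$. The soliton of [1] is $u=e^{-i\alpha T/2}Ae\operatorname{sech}X$.

Since $\varrho\ge|\Delta||\Delta+k_Lp|/R$, we have $\lambda_+\ge p^2/2+\Omega^2/R$. Moreover,

$$\det h=\tfrac14p^2(p-q_+)(p-q_-),\qquad q_\pm=-\frac{2k_L\Delta}R\pm2\sqrt{k_L^2-R}, \tag{3}$$

with $q_+q_-=-4R\alpha<0$. Thus $\lambda_-$ has two simple zeros, the resonances, and is negative between them except at $p=0$. We write

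$$q_*=\min|q_\pm|,\qquad S=\pi q_*/2 .$$

The function $\lambda_+$ is strictly convex, while $\lambda_-''$ is negative on a single interval containing $0$. Hence the critical points other than the maximum of $\lambda_-$ at $0$ are three nondegenerate minima: one of $\lambda_+$, and two of $\lambda_-$ with negative values. Finally, $|\varrho(p)-\varrho(-p)|\le2|\Delta|<2R$ gives

$$\lambda_+(p)+\lambda_-(-p)>0. \tag{4}$$

We use the conventions $f=\int e^{i\xi X}\hat f\,d\xi$, $(f_1,f_2)=\operatorname{Re}\int f_1^\dagger f_2$ and $\langle X\rangle=\sqrt{1+X^2}$. Unmarked norms are $L^2$ norms. The parameter $\epsilon$ is always sufficiently small, and constants in $\lesssim$ do not depend on it.

We also need standard facts [15] about

$$L_+=-\partial_X^2+1-6\operatorname{sech}^2X,\qquad L_-=-\partial_X^2+1-2\operatorname{sech}^2X .$$

Their kernels are spanned by $\operatorname{sech}'X$ and $\operatorname{sech}X$, respectively. The operator $L_+$ is coercive on $\{\operatorname{sech}X,X\operatorname{sech}X\}^\perp$, and $L_-$ is coercive on $\{(X\operatorname{sech}X)'\}^\perp$.

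### 2.2 The emission coefficient

The Fourier tail of the soliton will be $e^{-\pi|p|/2\epsilon}b(p)$, where

$$b(p)=m(p)n(p),\qquad n(p)=\operatorname{Av}\,G\big(b(s_1p),b(s_2p),b(-s_3p)\big),\qquad b(0)=Ae. \tag{5}$$

Here Av is the uniform average over $s_j\ge0$, $s_1+s_2+s_3=1$, and

$$m(p)=-\tfrac12p^2h(p)^{-1}=\frac{2\operatorname{adj}h(p)}{(q_+-p)(p-q_-)},\qquad m(0)=ee^T/\alpha .$$

Define

$$\gamma=\pi^2q_*^4\sum_{q\in\{q_\pm\},\ |q|=q_*}\frac{\big(e(q)\cdot n(q)\big)^2}{|\lambda_-'(q)|}. \tag{6}$$

The sum has one term unless $\Delta=0$.

**Lemma 1.** *Equation (5) has a unique continuous solution on $|p|<q_*$ that is analytic at $0$, and $n$ extends continuously to $|p|\le q_*$. For any $k_L,\Omega,\delta,\beta$, one has $\gamma>0$ for all negative mass carriers outside a countable set. There are no exceptions if $\Omega\ge(3\sqrt3/8)k_L^2$.*

*Proof.* Write $b=Ae+\sum_{j\ge1}b_jp^j$, with norm $\sum|b_j|p_0^j$. With $m$ frozen at $m(0)$, the linear part of (5) acts on $b_j$ by a uniformly bounded rank-one matrix. Its nonzero eigenvalue is

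$$\frac{2(2+(-1)^j)}{(j+1)(j+2)}\le\frac12 .$$

The coefficients are therefore uniquely determined, and the contraction principle gives convergence for small $p_0$.

For $p_0\le|p|\le2p_0$, at most one argument in (5) exceeds $p_0$ in modulus. The equation is then a linear Volterra system for $(n(p),n(-p))$. Its kernel is $O((|p|-|p'|)|m(p')|)$, which is bounded up to $|p|=q_*$. Finitely many doublings complete the construction. After rescaling $p$ by $q_*$, the pole is fixed, and every step depends analytically on $k$ for $\Delta\ne0$.

Now reverse the sign of the second component of every vector. This leaves $G$ unchanged and makes $e(p)$ and the off-diagonal entries of $m$ positive. Suppose that

$$h_{11},h_{22}=\tfrac12p^2+(1\pm\Delta/R)(R\pm k_Lp)\ \ge0\quad\text{on }|p|\le q_*. \tag{7}$$

If $n$ has positive components on $|p|<p_1$, so does $b$, and then (5) gives $n(\pm p_1)>0$. By continuity $n>0$ on the whole interval, so $\gamma>0$.

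Condition (7) holds near both edges of the negative mass region, since $q_*\to0$ there. Analyticity then makes the zeros of $\gamma$ isolated on each side of $\Delta=0$.

Condition (7) also holds whenever $2R\ge k_L^2(1+|\Delta|/R)$. The last claim follows from $\max_{0\le x\le1}(1+x)\sqrt{1-x^2}=3\sqrt3/4$. ∎

### 2.3 The soliton profile

Introduce

$$\kappa(\xi)=\epsilon^{-2}h(\epsilon\xi)-\mu-\nu\xi,\qquad Q=q_*/\epsilon-1,\qquad a=\epsilon^{-2}e^{-S/\epsilon}.$$

Let $I=[-Q,Q]$, and let $\varphi(\xi)=\frac12\operatorname{sech}(\pi\xi/2)$ be the transform of $\operatorname{sech}X$. We solve the stationary equation exactly on $I$.

**Lemma 2.** *Let $|\mu-\alpha/2|+|\nu|\le\epsilon^3$. There is a profile $\Psi$, tending to $Ae\operatorname{sech}X$ in $H^1$, whose transform is real, supported in $I$ and $O(\varphi/\epsilon)$. Its residual $\mathcal R=\kappa(D)\Psi+G(\Psi)$ has $\hat{\mathcal R}=0$ on $I$, and:*

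1. *$|\hat{\mathcal R}(\xi)|\lesssim a\,e^{-(|\xi|-Q)}$ for $|\xi|>Q$;*
2. *$\hat{\mathcal R}(\xi)/a\to\frac12q^2n(q)$ if $|q|=q_*$ and $\xi-q/\epsilon\to0$;*
3. *$\hat{\mathcal R}$ has Lipschitz constant $O(\epsilon^{-C}a)$ on $Q<|\xi|\le Q+2$, for some $C$.*

*Proof.* **Reformulation.** Put $\hat\Psi=\varphi y$, with $y=0$ outside $I$. Since $\varphi*\varphi*\varphi=\frac12(1+\xi^2)\varphi$,

$$\widehat{G(\Psi)}=\tfrac12(1+\xi^2)\varphi\,\mathcal N[y],\qquad \mathcal N[y]=\mathbb E_\xi\, G\big(y(\xi_1),y(\xi_2),y(-\xi_3)\big). \tag{8}$$

Here $\mathbb E_\xi$ is the expectation on $\xi_1+\xi_2+\xi_3=\xi$ with density proportional to $\prod\varphi(\xi_j)$. We must solve $y=m_\epsilon\mathcal N[y]$ on $I$, where $m_\epsilon=-\frac12(1+\xi^2)\kappa^{-1}$.

Write $p=\epsilon\xi$, $\varpi=\epsilon\langle\xi\rangle$ and $d=q_*-|p|\ge\epsilon$. Set $\lambda_-=-\frac12p^2\alpha(p)$, so that $\alpha(0)=\alpha$. Up to a relative error $O(\epsilon^3)$, the lower-band eigenvalue of $m_\epsilon$ is

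$$\Big[\alpha+(\alpha(p)-\alpha)\frac{p^2}{p^2+\epsilon^2}\Big]^{-1}.$$

The upper-band one is $O(\varpi^2)$ and differs from that of $m$ by $O(\epsilon^2)$. Hence $|m_\epsilon-m(p)|\lesssim\epsilon/d$. For $|p|\le q_*/2$, the odd and even parts of $m_\epsilon-m(0)$ are $O(\varpi)$ and $O(\varpi^2)$.

**The expectation.** Let $\ell=\sum|\xi_j|-|\xi|$. The density of $\mathbb E_\xi$ is $O(\langle\xi\rangle^{-2}e^{-\pi\ell/2})$. As $|\xi|\to\infty$, the law of $(\xi_j/\xi)$ tends in total variation to the uniform law on the simplex.

Restrict the $\xi_j$ to $I$ and put $d_j=d(\xi_j)$. For $f\ge0$ and $|\xi|\le Q+2$,

$$\mathbb E_\xi\frac{(1+\ell)^3f(\max|\xi_j|)}{d_1d_2d_3}\lesssim\frac1{\langle\xi\rangle}\int_0^Qf(x)e^{-(x-|\xi|)_+}dx. \tag{9}$$

To see this, let $|\xi_1|$ be largest. Two arguments can be near $\pm Q$ only if $\ell\gtrsim1/\epsilon$, so $(1+\ell)^3/(d_2d_3)\lesssim e^{\ell/10}$. Integration in $\xi_2$ leaves

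$$\langle\xi\rangle^{-2}\langle\xi-\xi_1\rangle\, e^{-(\pi/2-1/10)\ell_1}/d_1,\qquad \ell_1=|\xi_1|+|\xi-\xi_1|-|\xi| .$$

Finally, $\langle\xi-\xi_1\rangle e^{-\ell_1/2}\lesssim\langle\xi\rangle d_1$ and $\ell_1\ge2(|\xi_1|-|\xi|)_+$, which gives (9). For $|\xi|>Q+2$, the same argument costs at most a factor $(|\xi|-Q)^3$.

**Fixed point.** Set $y=y_0+z$, with $y_0=b(\epsilon\xi)$, and use the norm

$$\|z\|_*=\sup_I\ d\,e^{-\Lambda|p|}\big(\varpi^{-3/4}|z_{\rm odd}|+\varpi^{-3/2}|z_{\rm even}|\big).$$

The large constant $\Lambda$ is chosen before $\epsilon$.

On $|p|\le p_0$, Taylor expansion shows that the defect $m_\epsilon\mathcal N[y_0]-y_0$ has odd part $O(\varpi)$ and even part $O(\varpi^2)$. This contributes $O(p_0^{1/4})$ to its norm. On $|p|\ge p_0$, we have $\mathcal N[y_0]-n(p)\to0$ uniformly, because (9) gives uniform integrability at the poles. Since $p_0$ is arbitrary, the defect has norm $o(1)$.

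Let $\mathcal T$ be the derivative of $m_\epsilon\mathcal N$ at $y_0$. Let $\mathcal T_0$ be the same operator with $m_\epsilon,y_0$ replaced by $m(0),Ae$. By (9),

$$|(\mathcal T-\mathcal T_0)z|\lesssim\frac{\varpi^{7/4}e^{\Lambda|p|}}{d\,(1+\Lambda|p|)}\|z\|_*,$$

so $\|\mathcal T-\mathcal T_0\|_*\lesssim\Lambda^{-1/4}$.

The operator $\mathcal T_0$ preserves parity and has range along $e$. Inverting $1-\mathcal T_0$ therefore reduces to inverting $1-3\mathsf E$ on even scalar functions and $1-\mathsf E$ on odd ones, where $\mathsf Ez=\mathbb E_\xi z(\xi_1)$. We treat bounded and large $\xi$ separately.

- In the weaker norm $\sup e^{-|\xi|/2}|z|$, the operator $\mathsf E$ is compact. Kernel elements would give an even zero mode of $L_+$ or an odd zero mode of $L_-$, and there are none. Truncating the output to $I$ is an $o(1)$ perturbation. This bounds the solution on every fixed $\xi$-interval.
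- For large $|\xi|$, averaging multiplies $|\xi|^\sigma$ asymptotically by $2/((\sigma+1)(\sigma+2))$. The remaining weight $e^{\Lambda|p|}/d$ increases with $|\xi|$, and the event $|\xi_1|>|\xi|$ contributes $o(1)$. Thus $3\mathsf E$ and $\mathsf E$ contract there, with limiting factors at most $24/35$ and $32/77$.

It follows that $(1-\mathcal T_0)^{-1}$ is bounded independently of $\Lambda$. For large $\Lambda$, so is $(1-\mathcal T)^{-1}$. The quadratic and cubic terms are bounded multilinear maps by (9), since two factors $\varpi^{3/4}$ give $\varpi^{3/2}$. The contraction principle yields $\|z\|_*=o(1)$. Equations (8) and (9) now give every assertion except item 3.

**Regularity.** Put $F=\widehat{G(\Psi)}$, and let $\nabla$ be a difference quotient of step at most one. From $\hat\Psi=-\kappa^{-1}1_IF$ we get $\|\nabla\hat\Psi\|_{L^1}\lesssim1+\|\nabla F\|_\infty$.

Expand the convolution $F$ about $Ae\varphi$, and place $\nabla$ on a factor $\varphi$ whenever there is one. This gives $\|\nabla F\|_\infty\lesssim1+o(1)\|\nabla\hat\Psi\|_{L^1}$. Both quantities are therefore bounded.

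On $|\xi|\le Q+2$, the function $\tau=|\nabla F|/(\langle\xi\rangle^2\varphi)$ satisfies

$$\tau(\xi)\lesssim\epsilon^{-C}+\mathbb E_\xi\big[\tau(\xi_1)/(d_1d_2d_3)\big].$$

With the weight $\langle\xi\rangle^j$, estimate (9) makes the last operator $O(1/j)$ outside a fixed interval. Inside that interval $\tau$ is already bounded. Taking $j$ large proves item 3. ∎

## 3. Soliton dynamics

Let $\Psi_\epsilon$ be the profile of Lemma 2 for $(\mu,\nu)=(\alpha/2,0)$. We show below that $\Psi_\epsilon=Ae\operatorname{sech}X+O(\epsilon)$ in $H^1$.

**Theorem 1 (persistence).** *For each $0<s<S$ there are $c,C,\eta_0>0$ such that, if $\eta=\|u(0)-\Psi_\epsilon\|_{H^1}\le\eta_0$, then*

$$\inf_{\chi,X_0}\|u(T)-e^{i\chi}\Psi_\epsilon(\cdot-X_0)\|_{H^1}\le C\big(\eta+e^{-s/\epsilon}\sqrt{1+T}\big)$$

*for $0\le T\le c/(\eta^2+e^{-s/\epsilon})$.*

In particular, the uncorrected initial data of [1] keep their shape up to $t\sim\epsilon^{-4}$, whereas the NLS time is $\epsilon^{-2}$. The profile $\Psi_\epsilon$ keeps its shape for an exponentially long time.

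The profile contains no momentum $k+p$ with $|p|>q_*-\epsilon$. Let $N_{\rm rad}(t)$ be the number of atoms found at such momenta, and $P_{\rm rad}(t)$ their total momentum relative to $k$.

**Theorem 2 (decay and recoil).** *Let $\|u(0)-\Psi_\epsilon\|_{H^1}\le e^{-S/\epsilon}$ and $0<s'<s''<S$. Uniformly for $e^{s'/\epsilon}\le t\le e^{s''/\epsilon}$,*

$$N_{\rm rad}(t)=\big(\gamma+o(1)\big)\,e^{-\pi q_*/\epsilon}\,t. \tag{10}$$

*If $\Delta\ne0$ and $\gamma>0$, then $P_{\rm rad}/N_{\rm rad}\to q_*\operatorname{sgn}\Delta$.*

In the latter case, the conservation laws show that the mean momentum of the remaining atoms changes by

$$-\big(q_*\operatorname{sgn}\Delta+o(1)\big)\frac{N_{\rm rad}}{2A^2\epsilon}.$$

The soliton thus recoils towards $k=-\delta/k_L$, the centre of the negative mass region.

### 3.1 A comparison model without resonances

Fix $s<S$ and put $a_1=e^{-s/\epsilon}$. Choose $\theta<\pi/2$ and $q_1<q_*$ with $\theta q_1>s$. Outside $|p|\le q_1$, modify $\alpha(p)$ to a smooth positive function that is constant at infinity. Tildes denote the modified operators.

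For $(\mu,\nu)$ near $(\alpha/2,0)$ we have $|\tilde\kappa^{-1}|\lesssim\langle\xi\rangle^{-2}$ and

$$\tilde\kappa^{-1}=-\frac{ee^T}{\alpha\xi^2/2+\mu+\nu\xi}+O(\epsilon),$$

uniformly with derivatives.

Consider $\Phi=-\tilde\kappa(D)^{-1}G(\Phi)$ for real $\hat\Phi$ with $\langle\xi\rangle^3\cosh(\theta\xi)\hat\Phi\in H^6$. This space is an algebra of decaying functions analytic in a strip. At $\epsilon=0$ the equation has the solutions

$$A\,l\,e^{-i\nu X/\alpha}\operatorname{sech}(lX)\,e,\qquad l^2=2\mu/\alpha-\nu^2/\alpha^2 .$$

At $(\alpha/2,0)$, the linearization is the identity plus a compact operator. It is injective by the parity of the zero modes of $L_\pm$. The implicit function theorem gives $\Phi=\Phi_{\mu,\nu}$, which is $O(\epsilon)$-close to this family together with its parameter derivatives. The explicit limit shows that $(\mu,\nu)\mapsto(\|\Phi\|^2,(D\Phi,\Phi))$ is a local diffeomorphism.

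The residual in the true equation is $\mathcal R_1=(\kappa-\tilde\kappa)(D)\Phi$. Its transform is supported in $|p|\ge q_1$. With $\rho=\langle X\rangle^{-2}$, the function $\rho^{-1}\mathcal R_1$ and its parameter derivatives are $O(a_1)$ in $H^1$.

Conversely, the profile of Lemma 2 solves the modified equation up to $O(a_1)$. The same local inversion, performed in $H^1$, gives

$$\|\Psi-\Phi\|_{H^1}\lesssim a_1. \tag{11}$$

Expand $G(\Phi+w)=G(\Phi)+V_1w+V_2\bar w+N(w)+G(w)$, with $N$ quadratic, and set $Lw=\kappa(D)w+V_1w+V_2\bar w$. For $W=(w,\bar w)$, the equation $iw_T=Lw$ becomes $iW_T=\mathcal LW$, where

$$\mathcal L=J(K+V),\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad K=\begin{pmatrix}\kappa(D)&0\\0&\kappa(-D)\end{pmatrix},\quad V=\begin{pmatrix}V_1&V_2\\\bar V_2&\bar V_1\end{pmatrix}.$$

The matrix $V$ is Hermitian and $O(\rho^6)$, with two derivatives. Repulsion enters through

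$$V_1=2\begin{pmatrix}|\Phi_1|^2&0\\0&|\Phi_2|^2\end{pmatrix}+\beta\begin{pmatrix}|\Phi_2|^2&\Phi_1\bar\Phi_2\\\bar\Phi_1\Phi_2&|\Phi_1|^2\end{pmatrix}, \tag{12}$$

whose limit as $\epsilon\to0$ is positive definite.

### 3.2 Escape of the radiation

Let $\zeta$ be a smooth even cutoff, equal to one on $[-1,1]$ and supported in $[-2,2]$. For a large constant $B$, define

$$\Pi=\operatorname{diag}\big(\Pi_-(\epsilon D),\Pi_-(-\epsilon D)\big),\qquad \Sigma=1-\zeta(D/B)\Pi,\qquad \Gamma=1-\Sigma^2 .$$

Thus $\Gamma$ selects lower-band momenta close to the carrier. On $[0,T]$ and for $j=0,1$, write

$$[Z]_j=\|Z\|_{L^\infty H^j}+\|\rho Z\|_{L^2H^j}.$$

**Lemma 3.** *For $B$ large, solutions of $iZ_T=\mathcal LZ+\rho F_1+F_2$ satisfy, uniformly in $T$,*

$$[Z]_j\lesssim\|Z(0)\|_{H^j}+\|F_1\|_{L^2H^j}+\|F_2\|_{L^1H^j}+[\Gamma Z]_j .$$

*Proof.* **Free resolvent.** Call the critical values of the eigenvalues of $JK(\xi)$ thresholds. Those coming from the maximum are $O(1)$. Those coming from the minima have size $\epsilon^{-2}$.

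For $\operatorname{Im}z\ne0$, the kernel of $\mathcal G_0(z)=(JK-z)^{-1}$ is a sum of residues at roots of quartics in $p=\epsilon\xi$. Groups of roots away from the real axis contribute $O(\epsilon)$. So do roots near a simple real root, and all roots when $|\epsilon^2z|$ is large. The only other case is a pair of roots near a nondegenerate critical point. Hence

$$|\mathcal G_0(z;X)|\lesssim\epsilon+\operatorname{dist}(z,\text{thresholds})^{-1/2}. \tag{13}$$

Consider a threshold $\tau_j$ that comes from a minimum of curvature $\lambda_j''>0$. Let $\xi_j$ be its momentum and $\mathbf e_j$ its unit eigenvector, with $J\mathbf e_j=J_j\mathbf e_j$. Expanding the pair of roots gives the contribution

$$\frac{J_j\mathbf e_j\mathbf e_j^\dagger}{\lambda_j''\varkappa_j}\,e^{i\xi_jX-\varkappa_j|X|}+O\big(\epsilon(1+|\varkappa_jX|)\big), \tag{14}$$

where $\lambda_j''\varkappa_j^2/2=J_j(\tau_j-z)$ and $\operatorname{Re}\varkappa_j>0$.

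**Stationary estimate.** We claim that, for all nonreal $z$ and $W\in L^2$,

$$W=\Sigma^2\mathcal G_0(z)(\rho F-JVW)\quad\Longrightarrow\quad\|\rho W\|\lesssim\|F\|. \tag{15}$$

Suppose first that $|z|\le cB^2$, with $c$ small. The symbol of $\Sigma^2\mathcal G_0$ then consists of smoothly cut off simple poles with residues $O(\epsilon)$, plus a remainder of $L^1$ norm $O(B^{-1}+\epsilon)$. Its kernel is $O(B^{-1}+\epsilon)$. By (13), the same bound holds when $z$ is at distance at least $cB^2/2$ from all thresholds. In both cases, absorption proves (15) for large $B$.

Fix such a $B$. If (15) fails in the remaining case, there is a sequence with $\epsilon\to0$, $\|F\|\to0$ and $\|\rho W\|=1$. Pass to a subsequence on which $(\mu,\nu)$ converges and each $z-\tau_j$ converges or tends to infinity. Call $j$ active in the first case. Since $|z|\sim\epsilon^{-2}$, the kernel of $\Gamma\mathcal G_0$ tends to zero. With $f=\rho F-JVW$, equations (13) and (14) give

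$$W=\sum_{j\ \rm active}e^{i\xi_jX}\mathbf e_jw_j+o(1)\langle X\rangle,$$

$$w_j=\frac{J_j}{\lambda_j''\varkappa_j}\int e^{-\varkappa_j|X-X'|-i\xi_jX'}\mathbf e_j^\dagger f\,dX'.$$

Distinct active thresholds have $|\xi_j-\xi_l|\to\infty$. Otherwise, two minima at opposite momenta would have values summing to zero, which their signs and (4) exclude.

The derivatives $w_j'$ are uniformly bounded. The oscillating factors are asymptotically orthogonal with weight $\rho^2$, so the values $w_j(0)$ are bounded too. We may therefore pass to locally uniform limits.

The cross terms vanish by the Riemann-Lebesgue lemma. Each limit solves

$$-w''+\varkappa^2w+Uw=0,\qquad \operatorname{Re}\varkappa\ge0,$$

where $U$ decays exponentially and is positive by (12). Also $w=O(\langle X\rangle)$, and $w'\pm\varkappa w=O(\langle X\rangle^{-9})$ as $X\to\pm\infty$. Multiplication by $\bar w$ gives, as $x\to\infty$,

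$$\int_{-x}^x\big(|w'|^2+(\varkappa^2+U)|w|^2\big)+\varkappa\big(|w(x)|^2+|w(-x)|^2\big)\to0 .$$

If $\varkappa=0$, then $w=0$. Otherwise, multiply by $\bar\varkappa$ and take real parts. For $\operatorname{Re}\varkappa>0$ this again gives $w=0$. For imaginary $\varkappa$ it gives $w,w'\to0$ at infinity, and Gronwall's inequality gives $w=0$. Thus $\|\rho W\|\to0$, a contradiction.

**Evolution.** Let $\mathcal L^\sharp=JK+\Sigma JV\Sigma$. By (15) and the Fredholm alternative, $\rho\Sigma(\mathcal L^\sharp-z)^{-1}\Sigma\rho$ is analytic and bounded off the real axis.

For $iY_T=\mathcal L^\sharp Y+\Sigma\rho F$ with zero data, the Paley-Wiener theorem gives $\|\rho\Sigma Y\|_{L^2L^2}\lesssim\|F\|_{L^2L^2}$. The inequality

$$\big|\partial_T\|Y\|^2\big|\lesssim\|\rho\Sigma Y\|^2+\|F\|^2$$

then bounds $\|Y\|_{L^\infty L^2}$. Both estimates also hold backward in time.

Since $(\mathcal L^\sharp)^*=J\mathcal L^\sharp J$, duality gives $\|\rho\Sigma e^{-iT\mathcal L^\sharp}Y_0\|_{L^2L^2}\lesssim\|Y_0\|$. The same inequality bounds the group, and Minkowski's inequality handles $L^1L^2$ sources.

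Apply these bounds to $Y=\Sigma Z$, whose additional source is $\Sigma JV\Gamma Z$, and use $Z=\Sigma Y+\Gamma Z$. This proves the case $j=0$. Differentiation in $X$ adds only the controlled source $JV_XZ$. ∎

We next remove the slow part of the motion, on which Lemma 3 gives no information.

**Lemma 4.** *For each $c_0>0$ there is an operator $P$ that commutes with $\tilde{\mathcal L}$, preserves the form $(w,\bar w)$ and satisfies $P^*=JPJ$. The operators $e^{\theta|D|}\tilde{\mathcal L}^jP$, $j=0,1,2$, are uniformly bounded on $L^2$, and $\rho^{-1}P\rho$ is uniformly bounded from $L^2$ to $H^1$. Moreover,*

$$\|\Gamma Z\|_{H^1}\le c_0\|\rho Z\|\qquad\text{for }Z=(1-P)W. \tag{16}$$

*Proof.* Take $\Lambda\gg B^2$ and a nonreal $z$ with $\Lambda\le|z|\le6\Lambda$. The free resolvent $\tilde{\mathcal G}_0$ has kernel $O(\Lambda^{-1/2}+\epsilon)$. This follows from (13) on $|p|\le q_1$, and from $|\tilde\kappa^{-1}|\lesssim\langle\xi\rangle^{-2}$ elsewhere. A Neumann series gives

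$$\tilde{\mathcal G}:=(\tilde{\mathcal L}-z)^{-1}=\tilde{\mathcal G}_0-\tilde{\mathcal G}_0\,\rho\,\mathcal B(z)\,\rho\,\tilde{\mathcal G}_0,\qquad\|\mathcal B\|\lesssim1 .$$

Two differentiations of the symbol give $\|\rho^{\mp1}\tilde{\mathcal G}_0\rho^{\pm1}\|\lesssim\Lambda^2|\operatorname{Im}z|^{-3}$. The same bound holds for $D\tilde{\mathcal G}_0$ with a further factor $\Lambda$.

Choose an even smooth function $f$ on $\mathbb C$, with $f(\bar z)=\overline{f(z)}$, equal to one on $|z|\le1$ and supported in $|z|\le2$. Require $\bar\partial f$ to vanish to infinite order on $\mathbb R$. Following Helffer and Sjöstrand [16], put

$$P_\Lambda=\frac1\pi\int\bar\partial\big[f(z/\Lambda)\big]\,\tilde{\mathcal G}(z)\,d^2z,\qquad P=P_{3\Lambda}.$$

The commutation, symmetries and weighted bound follow from this formula. The resolvent identity gives $P_\Lambda P=P_\Lambda$.

The free analogue of $P_\Lambda$ is $P_\Lambda^0=f(J\tilde K/\Lambda)$. It satisfies $\Gamma P^0_\Lambda=\Gamma$, and the bounds above give $\|(P_\Lambda-P_\Lambda^0)\rho^{-1}\|\lesssim\Lambda^{-1}$. Since $\Gamma Z=\Gamma(P^0_\Lambda-P_\Lambda)Z$, a large $\Lambda$ gives (16).

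Finally, let $\mathcal C=\Lambda'1_{|D|\le\Lambda'}\Pi$, with $\Lambda'\gg\Lambda$. All eigenvalues of $\tilde K-\mathcal C$ have modulus at least $\Lambda'$. Therefore $\mathcal G^\flat=(\tilde{\mathcal L}-J\mathcal C-z)^{-1}$ is holomorphic on $|z|<7\Lambda$. Its Neumann series also converges on $e^{-\theta|D|}L^2$, because $e^{\theta|\xi|}\hat V\in L^1$.

In $\tilde{\mathcal G}=\mathcal G^\flat-\mathcal G^\flat J\mathcal C\tilde{\mathcal G}$, the holomorphic term integrates to zero. The other term maps $L^2$ into $e^{-\theta|D|}L^2$. Inserting $z^j$ in the integral treats $\tilde{\mathcal L}^jP$. ∎

Write $W_{\rm lo}=PW$ and $W_{\rm hi}=(1-P)W$. Suppose that

$$iW_T=(\mathcal L-\sigma(T)D)W+\rho F_1+F_2,$$

with $\sigma$ real and $\|\sigma\|_{L^1}$ small. Then

$$[W_{\rm hi}]_j\lesssim\|W(0)\|_{H^j}+\|F_1\|_{L^2H^j}+\|F_2\|_{L^1H^j}+(a_1T+\|\sigma\|_{L^1})\|W\|_{L^\infty H^1}. \tag{17}$$

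Indeed, $\mathcal L-\tilde{\mathcal L}$ has symbol $O(\xi^2)$, supported in $|p|\ge q_1$. Lemma 4 and its adjoint give $[\mathcal L,P]=O(a_1)$ and $[D,P]=O(1)$ on $H^1$. These commutators produce the last term.

To remove the transport term, translate $W_{\rm hi}$ by $\int_0^T\sigma$. This changes $V$ by $O(\|\sigma\|_{L^1}\rho^2)$, which Lemma 3 absorbs. The term containing $\Gamma$ is absorbed by (16).

### 3.3 Persistence

We now prove Theorem 1. We may take $T\ge1$. Choose $(\mu,\nu)$, within $O(\eta+a_1)$ of $(\alpha/2,0)$, so that $\Phi$ has the atom number and momentum of $u$. The invertible Jacobian of Section 3.1 allows us to write

$$u=e^{-i\chi}(\Phi+w)(X-X_0),\qquad (w,i\partial_\mu\Phi)=(w,i\partial_\nu\Phi)=0 .$$

With $\sigma_1=\dot\chi-\mu$ and $\sigma_2=\dot X_0-\nu$,

$$iw_T=Lw+\mathcal R_1+N(w)+G(w)-(\sigma_1+\sigma_2D)(\Phi+w). \tag{18}$$

We argue by continuity. Assume that $\|w\|_{H^1}\le M:=C_0(\eta+a_1\sqrt T)$ on an initial part of $[0,T]$, and set $\vartheta=(M^2+a_1)T$. The restriction on $T$ gives $\vartheta\lesssim C_0^2c$.

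The conservation laws give $(w,\Phi)=-\frac12\|w\|^2$ and $(w,D\Phi)=-\frac12(w,Dw)$. We also have

$$L\partial_\mu\Phi=\Phi+O(a_1),\qquad L\partial_\nu\Phi=D\Phi+O(a_1),\qquad(\mathcal R_1,\partial_{\mu,\nu}\Phi)=O(a_1^2).$$

Differentiating the orthogonality conditions therefore yields $|\sigma_1|+|\sigma_2|\lesssim M^2$.

In (18), the localized sources are $O(M^2+a_1)$. The others, apart from the transport term, are $O(M^3)$. Hence (17) gives

$$[w_{\rm hi}]_1\lesssim M_1:=\eta+a_1\sqrt T+\sqrt\vartheta\,M. \tag{19}$$

For the slow part, define

$$E=\tfrac12(\tilde Lw_{\rm lo},w)+\tfrac13\big(N(w_{\rm lo}),w_{\rm lo}\big).$$

Write (18) as $iw_T=\tilde Lw+N(w)+f$. The operator $\tilde LP$ is symmetric, $P$ commutes with $-i\tilde L$, and $N$ is the gradient of $\frac13(N(w),w)$. Consequently,

$$\dot E=\big(\tilde Lw_{\rm lo},-i[N(w)-N(w_{\rm lo})]\big)+(\tilde Lw_{\rm lo},-if)+\big(N(w_{\rm lo}),P[-iN(w)-if]\big).$$

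The first term is $O(M^2\|\rho w_{\rm hi}\|)$. In the second, $\sigma_1\Phi$ and $\sigma_2D\Phi$ drop out because $\tilde L(i\Phi)=\tilde L\Phi_X=0$. Also $\tilde Lw_{\rm lo}=O(a_1M)$ on $|p|\ge q_1$. The second and third terms are thus $O(M^4+a_1M^2)$. Integration and (19) give $|E|\lesssim M_1^2$.

It remains to show that $E$ controls $w_{\rm lo}$. Lemma 4 bounds $\|w_{\rm lo}\|_{H^3}$ and $\|\tilde\kappa(D)w_{\rm lo}\|$ by $C\|w\|$. The upper-band part of $w_{\rm lo}$ is therefore $O(\epsilon^2\|w\|)$. With $e\cdot w_{\rm lo}=f_++if_-$, we obtain

$$-(\tilde Lw_{\rm lo},w_{\rm lo})=\tfrac\alpha2\big[(L_+f_+,f_+)+(L_-f_-,f_-)\big]+O(\epsilon+M)\|w\|^2 .$$

The two orthogonality conditions and the atom number constraint give the three conditions for coercivity, up to $O(\|w_{\rm hi}\|+(\epsilon+M)\|w\|)$. Therefore

$$\|w\|_{H^1}^2\lesssim|E|+\|w_{\rm hi}\|_{H^1}^2\lesssim M_1^2 .$$

Choose $C_0$ large, and then $c$ and $\eta_0$ small. The last bound gives $\|w\|_{H^1}\le M/2$ and closes the argument. Together with (11), this proves Theorem 1. ∎

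### 3.4 Decay and recoil

To prove Theorem 2, choose $s<S$ with

$$2(S-s)<\min(s',\,S-s''). \tag{20}$$

Section 3.3 applies at $T=\epsilon^2t$, with $M\lesssim a_1\sqrt T$. The fitted parameters are within $O(a_1)$ of $(\alpha/2,0)$. Let $\Psi$ and $\mathcal R$ be given by Lemma 2 for these parameters.

The free wave generated by the residual is

$$\hat r=(e^{-i\kappa T}-1)\kappa^{-1}\hat{\mathcal R},\qquad ir_T=\kappa(D)r+\mathcal R .$$

The lower eigenvalue $\kappa_-$ vanishes at $\xi_\pm=q_\pm/\epsilon+O(\epsilon)$, with slope $\epsilon^{-1}(\lambda_-'(q_\pm)+o(1))$. Items 1 and 2 of Lemma 2, with $\int4x^{-2}\sin^2(xT/2)\,dx=2\pi T$, give

$$\|r\|^2=(\gamma+o(1))\,\epsilon a^2T. \tag{21}$$

For $\Delta\ne0$, this norm concentrates at the nearer resonance, $p=q_*\operatorname{sgn}\Delta$.

Near the soliton, the wave is much smaller than its source:

$$|r|+\epsilon|r_X|\lesssim\epsilon a\log(1/\epsilon)\,\langle X\rangle. \tag{22}$$

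To prove (22), split the Fourier integral into three parts.

- At distance at least $\epsilon^C$ from $\xi_\pm$, item 1 gives $\int|\kappa^{-1}\hat{\mathcal R}|\lesssim\epsilon a\log(1/\epsilon)$.
- Within $\epsilon^C$ of a nearest resonance, use $\kappa_-$ as the integration variable, with Jacobian $O(\epsilon)$. The value of the numerator at the resonance multiplies a bounded Dirichlet integral. Item 3 bounds the remainder by $O(\epsilon a\langle X\rangle)$.
- At a more distant resonance, $\hat{\mathcal R}/a$ is exponentially small. This absorbs the factor $\log T=O(1/\epsilon)$.

Now set $\Xi=\Psi-\Phi$ and $z=w-\Xi-r$. The profile equations give $L\Xi+\mathcal R_1=\mathcal R-N(\Xi)-G(\Xi)$. The residual therefore cancels from (18), leaving

$$
\begin{aligned}
iz_T={}&(L-\sigma_2D)z+V_1r+V_2\bar r\\
&+\big[N(w)-N(\Xi)-(\sigma_1+\sigma_2D)\Phi\big]\\
&+\big[G(w)-G(\Xi)-\sigma_1w-\sigma_2D(\Xi+r)\big].
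\end{aligned}
$$

The first bracket is localized and $O(M^2)$. The second is $O(\epsilon^{-2}M^3)$ in $H^1$. Also $\|z(0)\|_{H^1}\lesssim a_1$ and $\|z\|_{H^1}\lesssim M$.

In (17), all contributions other than $V_1r+V_2\bar r$ are thus bounded by

$$a_1+M^2\sqrt T+\epsilon^{-2}M^3T+a_1TM .$$

By (20), this is exponentially smaller than $a\sqrt T$. Using (22) for the remaining source, we find

$$\|z_{\rm hi}\|+\epsilon\|z_{\rm hi}\|_{H^1}\lesssim\epsilon\log(1/\epsilon)\,a\sqrt T=o\big(\sqrt\epsilon\,a\sqrt T\big). \tag{23}$$

On $|\xi|>Q$, the profile $\Psi$ vanishes, and $z_{\rm lo}=O(a_1M)$ in $H^1$ by Lemma 4. Up to a phase and a translation, the solution there equals $r$ with an error obeying (23). Hence

$$N_{\rm rad}=2\pi\epsilon\int_{|\xi|>Q}|\hat u|^2d\xi=(\gamma+o(1))\,\epsilon^2a^2T .$$

Since $\epsilon^2a^2T=e^{-\pi q_*/\epsilon}t$, this is (10). Inserting the weight $p=\epsilon\xi$, and using the derivative bound in (23), gives the limit of $P_{\rm rad}/N_{\rm rad}$. ∎

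## 4. Conclusions

The negative mass bright solitons predicted in [1] are long-lived states of the full SOC-BEC model throughout the negative mass region. For all carriers outside a countable set, they lose atoms at the nonzero rate (10), and off-centre solitons recoil towards $k=-\delta/k_L$.

The exponent of the rate depends only on the band structure, while its prefactor involves all orders of the multiscale expansion. Using the leading sech profile as the source would replace $n(q)$ by $n(0)$ in (6).

The results are asymptotic in $\epsilon$, and the decay law is proved up to $t=e^{s/\epsilon}$ for every $s<\pi q_*/2$. Only a small fraction of the atoms is lost by then. Extrapolating (10) suggests a lifetime with exponent $\pi q_*/\epsilon$, but a proof on that scale would have to follow the drift of amplitude and carrier. Other open questions are whether $\gamma$ actually vanishes at some weak Raman coupling, and how the decay changes in a trap or in a spin-1 condensate.
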